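\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,mathrsfs}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ones}{\mathbf{e}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
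\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[$p$-adic Rankin-Selberg $L$-functions]{A short construction of $p$-adic Rankin-Selberg $L$-functions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Januszewski's theorem on the existence of ordinary and finite slope $p$-adic $L$-functions for $\GL(n+1)\times\GL(n)$ over an arbitrary number field. The local Birch lemma behind the interpolation formula is derived from one matrix identity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $p$-adic $L$-function of an elliptic curve comes from three facts about modular symbols \cite{MSD}. The operator $U_p$ gives a distribution relation, the symbols have bounded denominators, and Birch's formula turns a twisted sum of symbols into a Gauss sum times an $L$-value. Each fact has a proof of a few lines.

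Januszewski \cite{Jan16} established the same three facts for Rankin-Selberg convolutions on $\GL(n+1)\times\GL(n)$ over any number field. Here the known proofs are much longer, above all that of the local Birch lemma. In this article we give proofs which are close to the classical ones in length and in method.

Let $k$ be a number field, $p$ any prime, and $C(p^\infty)$ the ray class group of $k$ of modulus $p^\infty\infty$. Let $\pi$ and $\sigma$ be regular algebraic cuspidal automorphic representations of $\GL_{n+1}$ and $\GL_n$ over $k$, $n\geq1$, with compatible weights and with field of rationality $\BQ(\pi,\sigma)$. Suppose that at each $\p\mid p$ we are given a $U_\p$-eigenvector with eigenvalue $\kappa_\p\in\BQ(\pi,\sigma)^\times$, normalized as in section \ref{sec:main}.

\begin{introtheorem}\label{intro:main}
Let $\frac12+j$ be critical for $L(s,\pi\times\sigma)$. There are periods $\Omega_j^\varepsilon\in\BC^\times$, one for each choice $\varepsilon$ of signs at the real places, and a $\BQ(\pi,\sigma)$-valued distribution $\mu_j$ on $C(p^\infty)$, such that
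$$
\int_{C(p^\infty)}\chi\,d\mu_j\;=\;
\CG(\chi)^{\frac{(n+1)n}{2}}\cdot\prod_{\p\mid p}c_\p(\chi,j)\cdot
\frac{L^{(p)}(\frac12+j,(\pi\times\sigma)\otimes\chi)}{\Omega_j^{\sgn\chi}}
$$
for every character $\chi$ of finite order. Here $\CG(\chi)$ is the Gauss sum,
$$
c_\p(\chi,j)\;=\;\mathfrak N(\p^r)^{\frac{(n+1)n}{2}j+\frac{(n+1)n(n-1)}{6}}\cdot\kappa_\p^{-r}
$$
if $\chi_\p$ has conductor $\p^r\neq1$, and $c_\p(\chi,j)$ is a local zeta integral if $\chi_\p$ is unramified. The distribution $\mu_j$ extends to a locally analytic distribution, and in the ordinary case it is a measure.
\end{introtheorem}

This is the main theorem of \cite{Jan16}, in the same generality. The elementary factors printed there are not the ones above. They need a correction, as the printed formula already fails for elliptic curves; see Remark \ref{rem:constants}. The functional equation, which is the second result of \cite{Jan16}, also has a short proof in our setting. We attach $\mu_j=\mu_{\varphi,j}$ to a cusp form $\varphi$, define a dual form $\varphi^\vee$, and put $y^\vee=(-1)^ny^{-1}$ with the sign placed at $p$.

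\begin{introtheorem}\label{intro:fe}
The involution $y\mapsto y^\vee$ of $C(p^\infty)$ carries $\mu_{\varphi,j}$ to $\mu_{\varphi^\vee,-j}$.
\end{introtheorem}

We recall the earlier work. Over $\BQ$ the construction is due to Schmidt \cite{Sch} for $n=2$, and to Kazhdan, Mazur and Schmidt \cite{KMS,Sch2} for general $n$, with restrictions on the conductors. Januszewski removed these restrictions by proving the general local Birch lemma \cite[Theorem 2.1]{Jan11}, and then treated arbitrary weights \cite{Jan15,Jan16} and nearly ordinary representations \cite{Jan24}. His lemma is also an input to the anticyclotomic construction of Y.~Liu \cite{Liu}. Its proof cuts the group into Iwahori cells, refines them by deep congruence subgroups, and shows by induction that all but one of the resulting partial sums vanish. A second construction in the nearly ordinary case is due to D.~Liu and Sun \cite{LS}. It uses relative completed cohomology, and at $p$ it uses the comparison of Rankin-Selberg integrals with open orbit integrals, which is proved in \cite{LLSS} by means of Godement sections. Both \cite{Jan24} and \cite{LS} contain results beyond Theorem \ref{intro:main}, such as congruences between different $j$, which we do not consider.

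The main new point here is the proof of the Birch lemma (Theorem \ref{thm:birch}). From Januszewski's proof we keep two ideas: averaging over the compact diagonal torus, and induction on the rank. In place of a cell decomposition we use the lower triangular matrix $L_n$ with all entries on and below the diagonal equal to $1$. If $w_n$ is the long Weyl element and $\ones_{n-1}$ is a column of ones, then
$$
L_nw_nL_n^{-1}\;=\;\begin{pmatrix}-w_{n-1}&\ones_{n-1}\\0&1\end{pmatrix}.
$$
Up to the sign, the right hand side is the twisting matrix of the next lower rank. Consequently one integration over the last row turns the integral of rank $n$ into $n$ Gauss sums times the integral of rank $n-1$.

In the global part we define $\mu_j$ directly by period integrals of one cusp form. The distribution relation and the one index that we need both come from an open orbit, following the principle of Loeffler \cite{Loe}; see also \cite{LS}. Cohomology enters only through an estimate for the denominators of periods, so that no Hecke operators or trace maps on integral cohomology are needed.

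We quote the analytic theory of Rankin-Selberg integrals, the description of the critical set, and standard facts on $p$-adic groups and on cuspidal cohomology. These are stated where they are used. As in \cite{Jan16}, the non-vanishing of the archimedean periods is Sun's theorem \cite{Sun}. We use no result from the earlier constructions of these $p$-adic $L$-functions.

Sections \ref{sec:notation} and \ref{sec:modules} fix the setting, and section \ref{sec:main} contains the precise statement. The estimate for periods is proved in section \ref{sec:top}, the distribution is constructed in section \ref{sec:dist}, and its values are computed in section \ref{sec:padicl}. In section \ref{sec:nonvanishing} we choose the vector at infinity and finish the proof.

\section{Notation}\label{sec:notation}

Let $\BA=k_\infty\times\BA_f$ be the adele ring of $k$, let $k_p=k\otimes_\BQ\BQ_p$, and let $\Nm$ denote the norm of $k/\BQ$ and its base changes. We fix embeddings of $\overline\BQ$ into $\BC$ and into $\overline\BQ_p$, and write $|\cdot|_p$ for the resulting $p$-adic absolute value. At a finite place $v$ we have the valuation ring $\OO_v$, a uniformizer $\varpi_v$, and the order $q_v$ of the residue field. We set
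$$
C(p^\infty)\;:=\;\BA^\times\Big/\,\overline{k^\times(k_\infty^\times)^0\textstyle\prod_{v\nmid p\infty}\OO_v^\times}.
$$
A \emph{distribution} on this group is a finitely additive function on its compact open subsets, and a \emph{measure} is a $p$-adically bounded distribution. For a character $\chi$ of finite order, $\sgn\chi$ is its restriction to $k_\infty^\times$, a character of $\pi_0(k_\infty^\times)$.

Fix a character $\psi$ of $k\backslash\BA$ whose conductor at each $\p\mid p$ is $\OO_\p$. The Gauss sum of a quasi-character $\eta$ of $k_\p^\times$ of conductor $\p^r$, $r\geq1$, is
$$
\CG(\eta)\;:=\;\sum_{y\in(\OO_\p/\p^r)^\times}\eta(y\varpi_\p^{-r})\,\psi_\p(y\varpi_\p^{-r}),
\qquad\text{so that}\qquad
\CG(\eta|\cdot|^s)=q_\p^{rs}\,\CG(\eta).
$$
We write $\CG(\chi)$ for the product of the $\CG(\chi_\p)$ over the $\p\mid p$ at which $\chi$ ramifies.

We regard $\GL_\nu$ as a subgroup of $\GL_{\nu+1}$ via $g\mapsto\diag(g,1)$. Let $N_\nu\subseteq\GL_\nu$ be the upper unipotent subgroup, $w_\nu$ the antidiagonal permutation matrix, $L_\nu$ the lower triangular matrix of ones, and $\ones_\nu$ the column of $\nu$ ones. Put
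$$
G:=\GL_{n+1}\times\GL_n,\qquad H:=\GL_n,
$$
with $H$ embedded diagonally in $G$. On $H$, $\det$ is the determinant of $\GL_n$. Let $B=TN$ and $B^-=TN^-$ be the upper and lower triangular Borel subgroups of $G$. Whittaker functions on $G$ are taken with respect to the character
$$
(u,u')\;\mapsto\;\psi\Big(\sum_i u_{i,i+1}-\sum_i u'_{i,i+1}\Big)
$$
of $N$, and groups act on functions by right translation. At finite places the groups $\GL_\nu(\OO_v)$, $N_\nu(\OO_v)$ and $\OO_v$ have volume $1$.

For $\p\mid p$ we use the matrices
$$
h:=\left(\begin{pmatrix}w_n&\ones_n\\0&1\end{pmatrix},\one_n\right)\in G(\OO_\p),
\qquad
t_\p:=\diag(\varpi_\p^n,\dots,\varpi_\p)\in H(k_\p),
$$
and the constants
$$
a:=\frac{(n+1)n}{2},\qquad b:=\frac{(n+1)n(n-1)}{6},\qquad
\Delta_\p:=\prod_{\nu=1}^n(1-q_\p^{-\nu}).
$$
Let $I_\p(m)\subseteq G(\OO_\p)$ be the preimage of $B(\OO_\p/\p^m)$, and $I_\p:=I_\p(1)$. On $I_\p(m)$-invariant vectors, $m\geq 1$, the double coset of $t_\p$ acts by
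$$
U_\p\;=\;\sum_u ut_\p,\qquad u\in N(\OO_\p)/t_\p N(\OO_\p)t_\p^{-1}.
$$
This sum has $\delta_\p:=q_\p^{a+2b}$ terms, because $\sum_{i<l\leq n}(l-i)=b$ and $\sum_{i<l\leq n+1}(l-i)=a+b$. In local arguments we write $F=k_\p$ and drop the index $\p$. We will often use that
\begin{equation}\label{eq:contract}
t^{-r}B^-(\OO)\,t^r\;\subseteq\; I\qquad(r\geq1).
\end{equation}

\section{Arithmetic modules and zeta integrals}\label{sec:modules}

Let $\Pi=\pi\otimes\sigma$ be a regular algebraic irreducible cuspidal automorphic representation of $G(\BA)$. Then $\Pi_\infty$ has non-zero relative Lie algebra cohomology with coefficients in an irreducible algebraic representation $M$ of $\res_{k/\BQ}G$. As in \cite{Sun}, the \emph{weight} $\lambda$ of $\Pi$ is the highest weight of the dual of $M$. By \cite[Th\'eor\`eme 3.13]{Clo}, $M$ and all finite components $\Pi_v$ are defined over a number field $E=\BQ(\pi,\sigma)$. We regard $M$ as an $E$-vector space. With $E_p$ the closure of $E$ in $\overline\BQ_p$, the groups $G(k)$, $G(k_\infty)$ and $G(k_p)$ act compatibly on $M$, $M_\BC=M\otimes_E\BC$ and $M_p=M\otimes_EE_p$.

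We call $j\in\BZ$ \emph{critical} if there is a linear form $0\neq\xi_j:M\to E$ with
$$
\xi_j(gm)\;=\;\Nm(\det g)^j\,\xi_j(m)\qquad(g\in\res_{k/\BQ}H).
$$
We assume that the weights are \emph{compatible}, which means that a critical $j$ exists. Then $j$ is critical if and only if $\frac12+j$ is critical for $L(s,\pi\times\sigma)$ in the sense of Deligne \cite{KS,Rag}.

We identify each $\Pi_v$ with its Whittaker model. For $W\in\Pi_v$ and a quasi-character $\eta$ of $k_v^\times$ put
$$
Z_v(W,\eta)\;:=\;\int_{N_n(k_v)\backslash H(k_v)}W(g)\,\eta(\det g)\,dg.
$$
The following facts are proved in \cite{JPSS,CPS,Jac}.
\begin{itemize}
\item[(Z1)] The integral $Z_v(W,\eta|\cdot|^s)$ converges absolutely for large $\operatorname{Re}s$ and has a meromorphic continuation.
\item[(Z2)] For finite $v$, $Z_v(W,|\cdot|^s)$ is a Laurent series in $X=q_v^{-s}$ whose coefficients are integrals over compact sets. These series form the fractional ideal $L(\frac12+s,\pi_v\times\sigma_v)\,\BC[X^{\pm1}]$. For almost all $v$ the spherical vector with $W(1)=1$ gives the $L$-factor itself.
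\item[(Z3)] Let $\varphi\in\Pi$ have Whittaker function $\otimes_vW_v$, and let $\chi$ be a Hecke character. Then $\int_{H(k)\backslash H(\BA)}\varphi(g)\chi(\det g)|\det g|^sdg$ converges absolutely for all $s$ and is entire. For large $\operatorname{Re}s$ it equals $\prod_vZ_v(W_v,\chi_v|\cdot|^s)$.
\end{itemize}
The constant coming from the Haar measures in (Z3) is absorbed into the measure on $N_n(k_\infty)$. We write $L^{(p)}$ for the $L$-function with Euler factors at the places $v\nmid p\infty$.

For finite $v$ we call $W\in\Pi_v$ \emph{rational} if it lies in some $G(k_v)$-stable $E$-form of $\Pi_v$. Complex multiples of rational vectors are rational, and so are spherical vectors. The next lemma is well known. Its proof uses the usual Galois twist of Whittaker functions, cf.\ \cite{RS}.

\begin{lem}\label{lem:good}
For each finite $v$ there is a rational $W_v\in\Pi_v$ such that
$$
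Z_v(W_v,|\cdot|^s)=L(\tfrac12+s,\pi_v\times\sigma_v).
$$
\end{lem}

\begin{proof}
Let $V$ be an $E$-form of $\Pi_v$ and $\alpha\in\Aut(\BC/E)$. The cyclotomic character provides $y\in\OO_v^\times$ with $\alpha(\psi_v(y\,\cdot))=\psi_v$. Put $\tau=\diag(y^n,\dots,y)\in H(\OO_v)$. Then the $E$-linear map $W\mapsto\alpha(W(\tau))$ on $V$ extends to a Whittaker functional on $\Pi_v$. By uniqueness there is a constant $z_\alpha$ with $\alpha(W(\tau g))=z_\alpha W(g)$ for all $W\in V$ and all $g$. The coefficients of $Z_v(W,|\cdot|^s)$ are finite rational combinations of values of $W$, and they are unchanged by the substitution $g\mapsto\tau g$. So $\alpha$ multiplies all of them by $z_\alpha$, and their ratios lie in $E$. After rescaling $V$, the series attached to $V$ therefore lie in $E((X))$.

The ideal in (Z2) is then stable under $\Aut(\BC/E)$. The $L$-factor is its only generator with constant term $1$ and no negative powers, and so it lies in $E((X))$. Write it as a complex linear combination of series attached to $V$, and apply an $E$-linear projection $\BC\to E$ to all coefficients.
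\end{proof}

We fix such a $W_v$ for every $v\nmid p\infty$, spherical for almost all $v$. As an unramified twist is a shift in $s$, the same vector computes the $L$-factors of all unramified twists.

\section{The Main Theorem}\label{sec:main}

The finite slope and the ordinarity conditions of \cite{Jan16} are the following.
\begin{itemize}
\item[(H)] For each $\p\mid p$ we are given a $U_\p$-eigenvector $W_\p\in\Pi_\p^{I_\p(m)}$, for some $m\geq1$, with eigenvalue $\kappa_\p\in E^\times$.
\item[(O)] In addition, $|\kappa_\p|_p=|\lambda(t_\p^{-1})|_p$ for each $\p\mid p$.
\end{itemize}
As in \cite[section 7.1]{Jan16}, the eigenvectors are taken to be \emph{normalized}: $W_\p$ is rational and $W_\p(1)=\Delta_\p$. Part (ii) of the next lemma serves only to show that this excludes no eigenvalue.

\begin{lem}\label{lem:eigen}
Let $W\in\Pi_\p^{I(m)}$ be a $U_\p$-eigenvector with eigenvalue $\kappa\in E^\times$. Then
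\begin{itemize}
\item[(i)] $W$ is $I$-invariant,
\item[(ii)] there is a normalized eigenvector with eigenvalue $\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $m\geq2$, then $tW$ is fixed by $I(m-1)\cap B^-(\OO)$. By the Iwahori factorization, its average over $I(m-1)$ equals its average over $N(\OO)$, which is $\delta^{-1}\kappa W$. So $W$ is $I(m-1)$-invariant, and we repeat.

(ii) The space $\Pi_\p^I$ maps isomorphically onto the $T(\OO)$-invariants of the Jacquet module, and $U_\p$ corresponds to $\delta t$ \cite[section 2]{Cas}. So the Jacquet module contains an unramified character with value $\kappa/\delta$ at $t$. By second adjointness \cite[VI.9]{Ren}, $\Pi_\p$ is a quotient of the unnormalized induction from $B^-(F)$ of an unramified character $\theta$ with $\theta(t)=\kappa$. Let $\Phi$ be the $I$-invariant function in this induction with support $B^-(F)N(\OO)$ and $\Phi(1)=1$. Then $U_\p\Phi$ is supported in the same set and has value $\theta(t)$ at $1$, whence $U_\p\Phi=\kappa\Phi$. On functions supported in the open cell, a non-zero Whittaker functional is a non-zero multiple of the Jacquet integral \cite[section 1]{CS}, which takes the value $\vol N(\OO)$ at $\Phi$. Thus evaluation at $1$ is non-zero on the $\kappa$-eigenspace in $\Pi_\p^I$. This space is spanned by rational vectors, and we rescale a suitable one.
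\end{proof}

For a finite order character $\chi$ of $C(p^\infty)$ put
$$
\mathcal I_\p(\chi,s):=Z_\p(t_\p^{-1}ht_\p W_\p,\,\chi_\p|\cdot|^s),
\qquad
c(\chi,s):=\CG(\chi)^a\prod_{\p\mid p}c_\p(\chi,s),
$$
where
$$
c_\p(\chi,s):=
\begin{cases}
q_\p^{a(s+1)+2b}\kappa_\p^{-1}\chi_\p(\varpi_\p)^{-a}\cdot\mathcal I_\p(\chi,s),&\text{if $\chi_\p$ is unramified},\\[2pt]
\big(q_\p^{as+b}\kappa_\p^{-1}\big)^r,&\text{if $\chi_\p$ has conductor $\p^r\neq1$}.
\end{cases}
$$

\begin{thm}\label{thm:main}
Assume {\rm(H)} and let $j$ be critical. There are periods $\Omega_j^\varepsilon\in\BC^\times$, indexed by the characters $\varepsilon$ of $\pi_0(k_\infty^\times)$, and an $E$-valued distribution $\mu_j$ on $C(p^\infty)$, such that
$$
\int_{C(p^\infty)}\chi\,d\mu_j\;=\;c(\chi,j)\cdot\frac{L^{(p)}(\frac12+j,(\pi\times\sigma)\otimes\chi)}{\Omega_j^{\sgn\chi}}
$$
for every character $\chi$ of finite order. The distribution $\mu_j$ extends to a locally analytic distribution. If {\rm(O)} holds, it is a measure.
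\end{thm}

The integral $\mathcal I_\p(\chi,s)$ can have a pole at $s=j$. The right hand side always means the value at $s=j$ of the product of the meromorphic functions, which we show to be holomorphic there.

\begin{rem}\label{rem:constants}
We record the differences from the statement in the arXiv version of \cite{Jan16}. First, the coefficient module is written there without the dual. The dual is needed for $\lambda(t_\p)U_\p$ to be the integrally normalized operator, which is how (O) is used in \cite[section 6.6]{Jan16}. Second, the elementary factor in front of $\mathcal I_\p$ is omitted there. Third, the ramified factor is printed as $(q_\p^{a(j_{\min}-j)-b}\kappa_\p)^r$, with $j_{\min}$ the least critical integer. Apart from the term $j_{\min}$ this is the reciprocal of ours, although the distribution in \cite[section 6.2]{Jan16} is defined with $\kappa^{-r}$, as it is here.

The printed factor cannot be correct. Take $k=\BQ$, $n=1$, $\sigma$ trivial, and $\pi$ attached to an elliptic curve with good ordinary reduction at $p>2$, with unit root $\kappa$. Measures for both formulae would give power series $\Phi,\Phi'$ with bounded coefficients, and a constant $z\neq0$, such that $\Phi'-z\kappa^{2r}\Phi$ vanishes at $\zeta-1$ for all $r\geq2$ and all $\zeta$ of order $p^{r-1}$. Here $\Phi\neq0$ by \cite{Roh}. By Weierstrass preparation, the number of zeros of $\Phi'-y\Phi$ is locally bounded in $y$ wherever this series is non-zero. Hence $\Phi'=y\Phi$ for every $p$-adic limit point $y$ of the sequence $z\kappa^{2r}$. Both $z$ and $z\kappa^2$ are limit points, so $\kappa^2=1$. But $\kappa$ has complex absolute value $\sqrt p$.
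\end{rem}

\section{Topological formalism}\label{sec:top}

\subsection{Cohomology classes}

Let $K_\infty\subseteq G(k_\infty)$ be generated by the identity component of the standard maximal compact subgroup and the positive real scalars in each of the two factors. Then $K_\infty':=K_\infty\cap H(k_\infty)$ is compact and connected. For neat compact open subgroups $K\subseteq G(\BA_f)$ and $K'\subseteq H(\BA_f)$ we have the manifolds
$$
\mathscr X(K):=G(k)\backslash G(\BA)/K_\infty K,\qquad
\mathscr Y(K'):=H(k)\backslash H(\BA)/K_\infty'K'.
$$
Let $d=\dim\mathscr Y(K')$. We denote Lie algebras at infinity by gothic letters and fix a real generator $\mathbf o$ of $\bigwedge^d(\mathfrak h/\mathfrak k')$. It orients every $\mathscr Y(K')$, and with $\vol K_\infty'=1$ it fixes a Haar measure on $H(k_\infty)$. Let $\underline M$ be the local system on $\mathscr X(K)$ formed by the pairs $(g,m)$, $m\in M$, modulo the diagonal action of $G(k)$. Put
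$$
\CH\;:=\;H^d(\mathfrak g,K_\infty;\Pi_\infty\otimes M_\BC).
$$
We identify $\Pi_\infty\otimes\Pi_f$ with a space of cusp forms through the Fourier expansion. A cocycle $\omega_\infty$ for $\CH$ and a vector $W_f\in\Pi_f^K$ then define a closed $\underline M_\BC$-valued form $\omega$ on $\mathscr X(K)$. Its value at $g$ on $\mathbf x\in\bigwedge^d(\mathfrak g/\mathfrak k)$ is
$$
g_\infty\cdot\big(\omega_\infty(\mathbf x)\otimes W_f\big)(g)\;\in\;M_\BC.
$$
We use three standard facts.
\begin{itemize}
\item[(T1)] The form $\omega$ is rapidly decreasing. It differs from a compactly supported closed form by the differential of a rapidly decreasing form, and so defines a class $[\omega]\in H^d_{\rm c}(\mathscr X(K),\underline M_\BC)$ \cite[Theorem 5.2]{Bor}.
\item[(T2)] The resulting map $\CH\to\Hom_{G(\BA_f)}(\Pi_f,\varinjlim_KH^d_{\rm c}(\mathscr X(K),\underline M_\BC))$ is bijective. Indeed, cuspidal cohomology embeds \cite{Bor}, the quotient is of Eisenstein type by \cite{Fra,FS} and Poincar\'e duality, and by multiplicity one and \cite{JS} nothing but $\Pi$ contributes a copy of $\Pi_f$.
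\item[(T3)] If $x\in G(\BA_f)$ and $K'\subseteq xKx^{-1}$, the map $i_x:\mathscr Y(K')\to\mathscr X(K)$, $g\mapsto gx$, is proper \cite{Ash}.
\end{itemize}

From now on $W_f=\otimes_{v\nmid\infty}W_v$ is the product of the vectors chosen in sections \ref{sec:modules} and \ref{sec:main}, and $K=K^{(p)}\prod_{\p\mid p}I_\p$ is a neat subgroup fixing it. Since each $W_v$ is rational, $W_f$ lies in an $E$-form of $\Pi_f$. By (T2) we obtain an $E$-form $\CH_E$ of $\CH$ such that $[\omega]\in H^d_{\rm c}(\mathscr X(K),\underline M)$ whenever the class of $\omega_\infty$ lies in $\CH_E$.

Fix a critical $j$ and a cocycle $\omega_\infty$ with class in $\CH_E$; the latter is arbitrary until section \ref{sec:nonvanishing}. Let $\varphi\in\Pi$ be the cusp form with Whittaker function $W_\infty\otimes W_f$, where
$$
W_\infty\;:=\;(1\otimes\xi_j)\,\omega_\infty(\mathbf o)\;\in\;\Pi_\infty.
$$

\subsection{Denominators of periods}

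For a cusp form $\varphi'$ and a locally constant function $f$ on $C(p^\infty)$ put
$$
\mathscr P_j(\varphi',f)\;:=\;\int_{H(k)\backslash H(\BA)}\varphi'(g)\,f(\det g)\,|\det g|^j\,dg.
$$
We fix a norm on $M_p$ and write $\|x\|$ for the operator norm of $x\in G(k_p)$.

\begin{prp}\label{prp:periods}
There is a constant $A$ with the following property. Let $x\in G(k_p)$, let $K'\subseteq H(\BA_f)\cap xKx^{-1}$ be an open subgroup, and let $f:C(p^\infty)\to\BZ$ be invariant under $\det K'$. Then $\mathscr P_j(x\varphi,f)\in E$ and
$$
|\mathscr P_j(x\varphi,f)|_p\;\leq\;A\cdot|\vol K'|_p\cdot\|x\|.
$$
\end{prp}

\begin{proof}
Choose a lattice $\Lambda\subseteq M_p$ stable under $\prod_\p I_\p$. The pairs $(g,m)$ with $m\in M\cap g_p\Lambda$ form a local subsystem $\underline\Lambda$ of $\underline M$, and $\underline M=\bigcup_lp^{-l}\underline\Lambda$. Compactly supported cohomology commutes with direct limits. After scaling $\Lambda$ we may therefore assume that $[\omega]$ comes from $H^d_{\rm c}(\mathscr X(K),\underline\Lambda)$. This choice does not depend on $x$, $K'$ or $f$.

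For $g\in H(\BA)$ put $\rho(g):=|\det g|\cdot\Nm(\det g_\infty)^{-1}=\pm|\det g_f|$. This is a locally constant character with values in $\BQ^\times$, trivial on $K_\infty'K'$. It equals $\Nm(\det g)^{-1}$ on $H(k)$, and $\rho(g)\Nm(\det g_p)$ is always a $p$-adic unit. Hence
$$
\Xi:\;(g,m)\;\mapsto\;f(\det g)\,\rho(g)^j\,\xi_j(m)
$$
is a morphism from $i_x^*\underline M$ to the constant sheaf $E$, and it maps the fibre $M\cap g_px\Lambda$ of $i_x^*\underline\Lambda$ into the group $\mathfrak a:=E\cap\xi_j(x\Lambda)$. By (T3), the class $\Xi(i_x^*[\omega])$ is defined and comes from $H^d_{\rm c}(\mathscr Y(K'),\mathfrak a)$. So its integral over $\mathscr Y(K')$ lies in $\mathfrak a$.

By (T1) and Stokes' theorem we may compute this integral with $\omega$ itself. The value of $\Xi(i_x^*\omega)$ at $g$ on $\mathbf o$ is
$$
f(\det g)\,\rho(g)^j\Nm(\det g_\infty)^j\,\varphi(gx)\;=\;f(\det g)\,|\det g|^j\,\varphi(gx).
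$$
Thus $\mathscr P_j(x\varphi,f)\in\vol(K')\,\mathfrak a$, and the claim follows.
\end{proof}

\section{Construction of the distribution}\label{sec:dist}

\subsection{The distribution relation}

Fix $\p\mid p$. For $Q\in\{G,H,N,B^-\}$ let $Q[r]$ be the kernel of $Q(\OO)\to Q(\OO/\p^r)$. The following lemma is the open orbit argument, cf.\ \cite{Loe}.

\begin{lem}\label{lem:orbit}
For $1\leq r\leq l$ we have
$$
H[r]\,ht^lI\;=\;h\,N[r]\,t^lI.
$$
The stabilizer $K'_{\p,r}$ in $H[r]$ of the coset $ht^rI$ has volume $\delta^{-r}\Delta^{-1}$.
\end{lem}

\begin{proof}
For $g\in H$ over any ring we have
$$
h^{-1}gh\;=\;\left(\begin{pmatrix}w_ngw_n&w_n(g\ones_n-\ones_n)\\0&1\end{pmatrix},g\right).
$$
If this lies in $B^-$, then $g$ is diagonal and fixes $\ones_n$, so $g=\one_n$. Hence the multiplication map $h^{-1}H[r]h\times B^-[r]\to G[r]$ is injective modulo every power of $\p$. Since $\dim H=n^2=\dim N$, counting shows that it is bijective modulo every power of $\p$, and by compactness it is surjective. We also have $G[r]=N[r]B^-[r]$. By \eqref{eq:contract}, both sides of the first claim are therefore equal to $hG[r]t^lI$.

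For $l=r$ this set consists of $(N[r]:t^rN(\OO)t^{-r})=\delta^rq^{-rn^2}$ cosets of $I$. This is the index of $K'_{\p,r}$ in $H[r]$, and $H[r]$ has index $\Delta q^{rn^2}$ in $H(\OO)$.
\end{proof}

Let $f$ be a locally constant function on $C(p^\infty)$. Choose $\mathbf r=(r_\p)_{\p\mid p}$ with $r_\p\geq1$ such that $f$ is invariant under each $1+\p^{r_\p}$, and set
\begin{equation}\label{eq:def}
\mu_j(f)\;:=\;\prod_{\p\mid p}\Big(\frac{\delta_\p}{\kappa_\p}\Big)^{r_\p}\cdot\mathscr P_j(x_{\mathbf r}\varphi,f),
\qquad x_{\mathbf r}:=(ht_\p^{r_\p})_{\p\mid p}\in G(k_p).
\end{equation}

\begin{thm}\label{thm:dist}
The number $\mu_j(f)$ does not depend on $\mathbf r$. Thus $\mu_j$ is a distribution.
\end{thm}

\begin{proof}
It suffices to raise one exponent $r=r_\p$ by $1$. The eigenvalue equation gives
$$
\kappa\cdot ht^rW_\p\;=\;\sum_uh\,(t^rut^{-r})\,t^{r+1}W_\p,
$$
with $t^rut^{-r}\in N[r]$. By Lemma \ref{lem:orbit}, each of the $\delta$ summands is a translate of $ht^{r+1}W_\p$ by an element of $H[r]$. As $\det H[r]\subseteq1+\p^r$, the linear form $\mathscr P_j(\,\cdot\,,f)$ is $H[r]$-invariant. Hence raising $r$ multiplies the period in \eqref{eq:def} by $\kappa/\delta$.
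\end{proof}

\subsection{Rationality and boundedness}

\begin{thm}\label{thm:bound}
The distribution $\mu_j$ is $E$-valued. There is a constant $A'$ such that, for all $\BZ$-valued $f$ and all $\mathbf r$ as in \eqref{eq:def},
$$
|\mu_j(f)|_p\;\leq\;A'\prod_{\p\mid p}|\lambda(t_\p)\kappa_\p|_p^{-r_\p}.
$$
In particular $\mu_j$ is a measure if {\rm(O)} holds.
\end{thm}

\begin{proof}
Apply Proposition \ref{prp:periods} to $x=x_{\mathbf r}$ and $K'=(H(\BA_f)\cap K^{(p)})\prod_\p K'_{\p,r_\p}$. By Lemma \ref{lem:orbit}, $\vol(K')\prod_\p\delta_\p^{r_\p}$ is a rational number independent of $\mathbf r$. Every weight of $M$ is $-\lambda$ plus a sum of positive roots, and positive roots take $p$-integral values at $t_\p$. So the operator $\lambda(t_\p)t_\p$ is diagonalizable over $\overline\BQ_p$ with integral eigenvalues, and its powers are bounded. Hence $\|x_{\mathbf r}\|$ is at most a constant times $\prod_\p|\lambda(t_\p)|_p^{-r_\p}$.
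\end{proof}

\subsection{The finite slope case}

We pass to analytic functions by truncating Taylor series, in the spirit of Amice-V\'elu \cite{AV} and Vi\v{s}ik \cite{Vis}. The extension depends on choices. Neither we nor \cite{Jan16} claim that it is unique.

\begin{prp}\label{prp:analytic}
The distribution $\mu_j$ extends to a continuous linear form on the space of $E_p$-valued locally analytic functions on $C(p^\infty)$.
\end{prp}

\begin{proof}
Choose an open subgroup $\Gamma\cong\BZ_p^e$ of $C(p^\infty)$ and put $\Gamma_r=\Gamma^{p^r}$. There is a fixed $l$ such that $\Gamma_r$ contains the image of $\prod_\p(1+p^{r+l}\OO_\p)$ for all $r$. By Theorem \ref{thm:bound} we get $|\mu_j(y\Gamma_r)|_p=O(p^{Dr})$, uniformly in $y$, for some integer $D\geq0$. Let $R_r$ be a set of representatives of $C(p^\infty)/\Gamma_r$, and for $y\in R_r$ let $y'\in R_{r-1}$ represent $y\Gamma_{r-1}$. Write $f_{y'}$ for the Taylor polynomial of degree $D$ of $f$ at $y'$, viewed as a function on $y'\Gamma$. Consider
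$$
\sum_{y\in R_0}f(y)\,\mu_j(y\Gamma)\;+\;\sum_{r\geq1}\sum_{y\in R_r}\big(f(y)-f_{y'}(y)\big)\,\mu_j(y\Gamma_r).
$$
Each term is continuous in $f$. If $f$ is analytic of Gauss norm at most $1$ on each coset of $\Gamma_{r_0}$, then $|f(y)-f_{y'}(y)|_p\leq p^{-(D+1)(r-1-r_0)}$ for $r>r_0$. So the series converges uniformly in such $f$, and it defines a continuous linear form. If $f$ is locally constant, then $f_{y'}$ is the constant $f(y')$. The partial sums then telescope to $\sum_{y\in R_r}f(y)\mu_j(y\Gamma_r)$, which is $\mu_j(f)$ for large $r$.
\end{proof}

\section{The $p$-adic Rankin-Selberg $L$-function}\label{sec:padicl}

\subsection{The local Birch lemma}

Fix $\p\mid p$. The following formula is due to Januszewski \cite[Theorem 2.1]{Jan11}.

\begin{thm}\label{thm:birch}
Let $W\in\Pi_\p^I$, and let $\eta$ be a quasi-character of $F^\times$ of conductor $\p^r$, $r\geq1$. Then
$$
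Z_\p(ht^rW,\eta)\;=\;\Delta^{-1}\,q^{-r(a+b)}\,\CG(\eta)^a\,W(1).
$$
\end{thm}

\begin{proof}
By (Z1) we may twist $\eta$ by $|\cdot|^s$ and assume that the integral converges absolutely. We write $W$ as a function of two variables. Put $D_\nu:=\diag(\varpi^{r\nu},\dots,\varpi^r)\in\GL_\nu(F)$ and $\eta_\nu:=\eta|\cdot|^{\nu-n}$, and define
$$
J_\nu\;:=\;\int_{N_\nu(F)\backslash\GL_\nu(F)}\psi(g_{\nu1}+\dots+g_{\nu\nu})\,W(gw_\nu D_\nu,\,gD_\nu)\,\eta_\nu(\det g)\,dg
$$
for $1\leq\nu\leq n$, and $J_0:=W(1)$. For $g\in\GL_\nu(F)$ we have
\begin{equation}\label{eq:unipotent}
g\begin{pmatrix}\pm w_\nu&\ones_\nu\\0&1\end{pmatrix}\;=\;\begin{pmatrix}\one_\nu&g\ones_\nu\\0&1\end{pmatrix}\begin{pmatrix}\pm gw_\nu&0\\0&1\end{pmatrix},
\end{equation}
and the last entry of $g\ones_\nu$ is $g_{\nu1}+\dots+g_{\nu\nu}$. In particular $Z_\p(ht^rW,\eta)=J_n$. We claim that
\begin{equation}\label{eq:recursion}
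J_\nu\;=\;(1-q^{-\nu})^{-1}\,\big(q^{-r}\CG(\eta_\nu)\big)^\nu\,J_{\nu-1}.
\end{equation}
This implies the theorem, since $q^{-r}\CG(\eta_\nu)=q^{-r(n+1-\nu)}\CG(\eta)$ and $\sum_{\nu=1}^n\nu(n+1-\nu)=a+b$.

To prove \eqref{eq:recursion}, map $N_\nu(F)\backslash\GL_\nu(F)$ to $F^\nu\smallsetminus\{0\}$ by taking the last row. The fibres are copies of $N_{\nu-1}(F)\backslash\GL_{\nu-1}(F)$. The invariant measure on the fibres and the additive measure on the base combine to a multiple of $|\det g|\,dg$. The multiple is $1-q^{-\nu}$, as we see from the volume of the image of $\GL_\nu(\OO)$. For $y=\diag(y_1,\dots,y_\nu)$, the matrix $L_\nu y$ has last row $(y_1,\dots,y_\nu)$. So the integral of a function $\Phi$ on $N_\nu(F)\backslash\GL_\nu(F)$ equals
$$
(1-q^{-\nu})^{-1}\int_{N_{\nu-1}(F)\backslash\GL_{\nu-1}(F)}\int_{(F^\times)^\nu}\Phi(gL_\nu y)\prod_{i=1}^\nu\frac{dy_i}{|y_i|}\;\frac{dg}{|\det g|}.
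$$
The integrand of $J_\nu$ at $gL_\nu y$, divided by $|\det g|$, is
$$
\prod_{i=1}^\nu\psi(y_i)\eta_\nu(y_i)\cdot\eta_{\nu-1}(\det g)\cdot W(gL_\nu yw_\nu D_\nu,\,gL_\nu yD_\nu).
$$
As $W$ is $T(\OO)$-invariant, the last factor depends on the $y_i$ only through their valuations. The integral of $\psi(y_i)\eta_\nu(y_i)|y_i|^{-1}dy_i$ over $\varpi^l\OO^\times$ is $q^{-r}\CG(\eta_\nu)$ for $l=-r$, and is zero for all other $l$. Hence the integration over $y$ produces the factor $(q^{-r}\CG(\eta_\nu))^\nu$ and replaces $y$ in the argument of $W$ by the scalar matrix $\varpi^{-r}\one_\nu$. Since $\varpi^{-r}D_\nu=\diag(D_{\nu-1},1)$, we are left with
\begin{equation}\label{eq:left}
W(gL_\nu w_\nu D_{\nu-1},\,gL_\nu D_{\nu-1}).
\end{equation}

Now we have
\begin{equation}\label{eq:key}
L_\nu w_\nu\;=\;\begin{pmatrix}-w_{\nu-1}&\ones_{\nu-1}\\0&1\end{pmatrix}L_\nu.
\end{equation}
Indeed, the $i$-th row on the left has ones in its last $i$ places and zeros elsewhere. For $i<\nu$ it is therefore row $\nu$ of $L_\nu$ minus row $\nu-i$ of $L_\nu$.

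After inserting \eqref{eq:key}, both arguments in \eqref{eq:left} end with $L_\nu D_{\nu-1}$. The matrix $D_{\nu-1}^{-1}L_\nu D_{\nu-1}$ is congruent to $\one_\nu$ modulo $\p$, so by $I$-invariance we may delete $L_\nu$ from both. By \eqref{eq:unipotent}, and since the sign is absorbed by $T(\OO)$, the value \eqref{eq:left} equals
$$
\psi(g_{\nu-1,1}+\dots+g_{\nu-1,\nu-1})\,W(gw_{\nu-1}D_{\nu-1},\,gD_{\nu-1}).
$$
For $\nu=1$ this reads $W(1)$. The remaining integral over $g$ is thus $J_{\nu-1}$. It converges absolutely by Fubini's theorem, and \eqref{eq:recursion} follows.
\end{proof}

\subsection{The interpolation formula}

\begin{thm}\label{thm:interpolation}
For every finite order character $\chi$ of $C(p^\infty)$, the function
$$
Z_\infty(W_\infty,\sgn\chi\cdot|\cdot|^s)\cdot c(\chi,s)\cdot L^{(p)}(\tfrac12+s,(\pi\times\sigma)\otimes\chi)
$$
is entire, and its value at $s=j$ is $\mu_j(\chi)$.
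\end{thm}

\begin{proof}
In \eqref{eq:def} let $r_\p$ be the conductor exponent of $\chi_\p$ if $\chi_\p$ is ramified, and $r_\p=1$ otherwise. Then
$$
\Big(\frac{\delta_\p}{\kappa_\p}\Big)^{r_\p}Z_\p(ht_\p^{r_\p}W_\p,\chi_\p|\cdot|^s)\;=\;
\begin{cases}
\CG(\chi_\p)^a\,c_\p(\chi,s),&\text{if $\chi_\p$ is ramified},\\
c_\p(\chi,s),&\text{otherwise}.
\end{cases}
$$
The first case is Theorem \ref{thm:birch}, together with $W_\p(1)=\Delta_\p$ and $\delta_\p=q_\p^{a+2b}$. The second follows from the substitution $g\mapsto gt_\p^{-1}$, as $\det t_\p=\varpi_\p^a$. At $v\nmid p\infty$ the character $\chi_v$ is unramified, and $W_v$ gives the $L$-factor. Now apply (Z3) to $x_{\mathbf r}\varphi$.
\end{proof}

\subsection{The functional equation}

This subsection is not needed for Theorem \ref{thm:main}. By the proof of Theorem \ref{thm:dist}, formula \eqref{eq:def} attaches a complex-valued distribution $\mu_{\varphi,j}$ to any $j\in\BZ$ and any cusp form $\varphi$ which is an $I_\p$-invariant $U_\p$-eigenvector with non-zero eigenvalue for all $\p\mid p$. Let $w\in G(\BA)$ be equal to $(w_{n+1},w_n)$ at each $\p\mid p$, and to $w_n\in H$ at all other places. We define a form in the contragredient of $\Pi$ by
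$$
\varphi^\vee(g):=\varphi(g^{-\tp}w),
$$
where $g^{-\tp}$ is the inverse transpose. Up to a translation away from $p$, this is the pullback under the involution used in \cite{Jan16}.

\begin{proof}[Proof of Theorem \ref{intro:fe}]
At $\p$, the involution $x\mapsto wx^{-\tp}w$ preserves $I$ and $N(\OO)$, and multiplies $t$ by a central element. So $\varphi^\vee$ is again an eigenvector, and its eigenvalue $\kappa^\vee$ satisfies $(\kappa^\vee)^{-r}t^r\varphi^\vee=\kappa^{-r}(t^r\varphi)^\vee$. Let $u\in H(\BA)$ be equal to $-w_nL_n^{-1}$ at each $\p\mid p$, and to $w_n$ elsewhere. At $\p$ we compute
$$
h^{-1}u^{-1}h^{-\tp}w\;=\;\left(\begin{pmatrix}-\ones_n&L_n-\one_n\\1&-\ones_n^\tp\end{pmatrix},-L_n\right)\;\in\;B^-(\OO),
$$
and this element fixes $t^r\varphi$ by \eqref{eq:contract}. Therefore
$$
\prod_{\p\mid p}(\kappa_\p^\vee)^{-r_\p}\cdot(x_{\mathbf r}\varphi^\vee)(g)\;=\;\prod_{\p\mid p}\kappa_\p^{-r_\p}\cdot(x_{\mathbf r}\varphi)(g^{-\tp}u)\qquad(g\in H(\BA)).
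$$
In $C(p^\infty)$ we have $\det(g^{-\tp}u)=(\det g)^\vee$. The substitution $g\mapsto g^{-\tp}u$ in \eqref{eq:def} now gives the claim.
\end{proof}

\section{Non-vanishing of the periods}\label{sec:nonvanishing}

Over $\BC$, the module $M$ and the form $\xi_j$ are tensor products of factors $M_v$ and $\xi_{j,v}$, $v\mid\infty$. Likewise $\mathbf o$ is a product of generators $\mathbf o_v$ of $\bigwedge^{d_v}(\mathfrak h_v/\mathfrak k'_v)$. Let $\widetilde K_v$ be the identity component of the group generated by the centre and the standard maximal compact subgroup of $G(k_v)$. We use Sun's theorem in the following form.

\begin{thm}[Sun \cite{Sun}]\label{thm:sun}
Let $v$ be real or complex. Let $\Pi'$ be an irreducible, essentially tempered Casselman-Wallach representation of $G(k_v)$ with $H^\bullet(\mathfrak g_v,\widetilde K_v;\Pi'\otimes M_v)\neq0$. Then the integrals $Z_v(W,|\cdot|^s)$, $W\in\Pi'$, are holomorphic at $s=j$, and there is a cocycle $\omega_v$ of degree $d_v$ for this cohomology with
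$$
Z_v\big((1\otimes\xi_{j,v})\,\omega_v(\mathbf o_v),\,|\cdot|^j\big)\;\neq\;0.
$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon$ be a character of $\pi_0(k_\infty^\times)$. For $v\mid\infty$, the representation $\Pi_v$ is essentially tempered \cite[Lemme 4.9]{Clo}. Twisting $\pi_v$ by $\varepsilon_v\circ\det$ changes neither this property nor the cocycles, and it inserts $\varepsilon_v$ into the zeta integral. So Theorem \ref{thm:sun} applies. In particular
$$
\ell_\varepsilon(\omega_\infty)\;:=\;Z_\infty\big((1\otimes\xi_j)\,\omega_\infty(\mathbf o),\,\varepsilon|\cdot|^j\big)
$$
is defined. It depends only on the class of $\omega_\infty$, being the map $\CH\to H^d(\mathfrak h,K_\infty';\BC)=\BC$ induced by an $H(k_\infty)^0$-invariant functional on $\Pi_\infty\otimes M_\BC$. The exterior product of the $\omega_v$ is a cocycle relative to $K_\infty\subseteq\prod_v\widetilde K_v$, and $\ell_\varepsilon$ does not vanish on it.

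Thus the $\ell_\varepsilon$ are finitely many non-zero linear forms on $\CH=\CH_E\otimes_E\BC$. As $E$ is infinite, some class in $\CH_E$ lies in none of their kernels. We take $\omega_\infty$ in such a class and set
$$
\Omega_j^\varepsilon\;:=\;\ell_\varepsilon(\omega_\infty)^{-1}.
$$
By Theorem \ref{thm:interpolation}, the product $c(\chi,s)L^{(p)}(\frac12+s,(\pi\times\sigma)\otimes\chi)$ is then holomorphic at $s=j$, with value $\Omega_j^{\sgn\chi}\mu_j(\chi)$. The remaining assertions are Theorems \ref{thm:dist} and \ref{thm:bound} and Proposition \ref{prp:analytic}.
\end{proof}

\end{document}
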